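\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}

\begin{document}

\title[Generalized standard components and composition factors]{Semi-regular generalized standard components and their composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

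\begin{abstract}
We prove that an acyclic semi-regular generalized standard Auslander-Reiten component of an artin algebra is uniquely determined by the composition factors of its modules. This answers a question of Jaworska, Malicki and Skowro\'nski.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout the article, $A$ is an artin $R$-algebra, where $R$ is a commutative artin ring. We write $\mod A$ for the category of finitely generated right $A$-modules, $[M]$ for the class of a module $M$ in the Grothendieck group $K_0(A)$, and $|M|$ for its length over $R$. Further, $\Gamma_A$ is the Auslander-Reiten quiver of $A$, $\tau$ is its translation, and $\rad^\infty$ is the infinite radical of $\mod A$.

It is an old problem to decide how much of an indecomposable module $M$ is remembered by $[M]$. By \cite{AR}, \cite{RSS}, the class $[M]$ determines $M$ among the indecomposable modules if $M$ lies on no short cycle. It was shown recently that if all indecomposable $A$-modules are determined in this way, then $A$ is representation-finite \cite{CCWX}, \cite{LZ}.

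We study the analogous problem for the connected components of $\Gamma_A$. Two components $\C$ and $\D$ \emph{have the same composition factors} if the sets $\{[X]\mid X\in\C\}$ and $\{[Y]\mid Y\in\D\}$ coincide. The component quiver $\Sigma_A$ has an arrow $\C\to\D$ whenever $\rad^\infty(\C,\D)\neq0$, and $\C$ is \emph{generalized standard} if there is no loop at $\C$. A component is \emph{regular} if it has neither projective nor injective modules, and \emph{semi-regular} if it lacks at least one of the two kinds. A semi-regular component is either acyclic, or a ray tube, or a coray tube \cite{L1}.

Jaworska, Malicki and Skowro\'nski proved in \cite[Theorem 1]{JMS} that a component $\C$, other than a stable tube of rank one, is determined by its composition factors provided $\Sigma_A$ has no loop at $\C$ and no cycle $\C\to\mathscr E\to\C$. They showed that the second condition cannot be omitted for stable tubes, and asked whether it can be omitted for acyclic regular components. The structure of generalized standard components has since been described in \cite{MS}, but to our knowledge the question has remained open. Our main result answers it, in the wider semi-regular setting.

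\begin{theorem}\label{main}
Let $A$ be an artin algebra and $\C$ an acyclic semi-regular generalized standard component of $\Gamma_A$. If a component $\D$ of $\Gamma_A$ has the same composition factors as $\C$, then $\C=\D$.
\end{theorem}

Nothing is assumed about the shape of $\D$, or about the homomorphisms between $\C$ and other components. In view of \cite{L1}, we obtain the following consequence.

\begin{corollary}\label{cor}
A semi-regular generalized standard component which is not determined by its composition factors is a ray tube or a coray tube. If it is regular, then it is a stable tube.
\end{corollary}

These exceptions do occur: see \cite[Section 3]{JMS} for stable tubes of every rank at least two, and Section \ref{examples} for tubes with projective or injective modules.

The chief difficulty in Theorem \ref{main} is that $\D$ could a priori have infinitely many $\tau$-orbits. We overcome it by a finiteness theorem valid for all artin algebras. By a \emph{left end} of $\Gamma_A$ we mean a connected acyclic full subquiver $\LL$, closed under predecessors and without projective or injective modules, in which every $\tau$-orbit has a last module. These last modules form the \emph{section} of $\LL$. Right ends are defined dually.

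\begin{theorem}\label{finite}
Let $A$ be an artin algebra and $\Delta$ the section of a left end or of a right end of $\Gamma_A$. If the modules in $\Delta$ have bounded length, then $\Delta$ is finite.
\end{theorem}

For Auslander-Reiten theory, hereditary algebras and tilting theory we refer to \cite{ARS}, \cite{HR}.

\section{Preliminary results}

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The first lemma is obtained by adapting the proof that compositions along sectional paths are non-zero \cite{BS}.

\begin{lemma}\label{sectional}
A sectional path in $\Gamma_A$ whose modules have at most $m$ different lengths has fewer than $2^m$ vertices.
\end{lemma}

\begin{proof}
Let $f_j:Y_{j-1}\to Y_j$, $1\le j\le k$, be irreducible maps along a sectional path, and let $f_k\cdots f_1=p_kh$ with $h:Y_0\to L$. We claim that some $Y_j$ is a direct summand of $L$. Suppose not. By descending induction we find equalities
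\[ f_j\cdots f_1=p_jh+\sigma_jg_j, \]
where either $\sigma_j:\tau Y_{j+1}\to Y_j$ is irreducible, or the last term is absent. Indeed, since $Y_{j-1}\not\cong\tau Y_{j+1}$, the map $(f_j,\sigma_j)$ is part of a minimal right almost split map $q:E\to Y_j$, and $p_j=qp'$ for some $p'$. Then $(f_{j-1}\cdots f_1,-g_j,0)-p'h$ factors through the kernel $\tau Y_j$ of $q$, and its first component gives the equality for $j-1$. For $j=0$ we conclude that the identity of $Y_0$ lies in the radical, which is absurd.

Thus the image of $f_k\cdots f_1$ has length at least $\min_j|Y_j|$. A composition of irreducible maps is not invertible, so the minimal length occurs only once on any sectional path. The lemma follows by induction on $m$.
\end{proof}

For a hereditary algebra $H$, let $\langle M,N\rangle=|\Hom_H(M,N)|-|\Ext^1_H(M,N)|$ be the Euler form and $\Phi$ the Coxeter transformation, so that $\langle x,z\rangle=-\langle z,\Phi x\rangle$. Let $H$ be connected and wild. By a theorem of Ringel \cite{R2}, the spectral radius $\rho>1$ of $\Phi$ is a simple eigenvalue, and all other eigenvalues have smaller modulus. Hence
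\[ \lim_{n\to\infty}\rho^{-n}\Phi^nx=\alpha(x)y \]
for an eigenvector $y$ and a linear form $\alpha$. We choose signs so that $\alpha(I)>0$ for some indecomposable injective $I$, and put $\beta=\langle y,-\rangle$. Then $\alpha\Phi=\rho\alpha$, $\beta\Phi=\rho^{-1}\beta$, and
\begin{equation}\label{limits}
\rho^{-n}\langle\Phi^nz,x\rangle\to\alpha(z)\beta(x),\qquad
\rho^{-n}\langle x,\Phi^nz\rangle\to-\rho^{-1}\alpha(z)\beta(x).
\end{equation}
Since $\Phi$ and $\Phi^{-1}$ have the same characteristic polynomial, a linear form $\varphi$ with $\varphi\Phi^n=O(\rho^{-n})$ is a multiple of $\beta$. For path algebras, part (a) of the next lemma is due to de la Pe\~na and Takane \cite{PT}.

\begin{lemma}\label{wild}
{\rm(a)} The forms $\alpha$ and $\beta$ are positive on the indecomposable preinjective modules, and $\beta$ is negative on all other indecomposable $H$-modules.

{\rm(b)} If $0\ne x\in K_0(H)$ and $\langle x,Z\rangle\ge0$ for all preinjective $Z$, then $\beta(x)<0$.
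\end{lemma}

\begin{proof}
(a) As $y\geq0$, the form $\alpha$ is non-negative on preinjective modules. By \eqref{limits} so is $\beta$, while $\beta\le0$ on regular modules. If one of the forms vanishes at a vertex of the preinjective component, then it vanishes on its $\tau$-orbit and, by additivity, on the neighbouring orbits, hence identically. This is not the case. The class of an indecomposable preprojective module is $-\Phi^{-k}[I']$ with $I'$ injective, so $\beta$ is negative on it.

The regular modules with $\beta=0$ are therefore exactly the $\beta$-semistable modules. They form an abelian length category on which $\tau$ is an autoequivalence. Suppose it has a simple object $M$. As $H$ is wild, the simple objects $\tau^iM$ are pairwise non-isomorphic. By the Auslander-Reiten formula, the classes $[\tau^{2i}M]$ are then pairwise orthogonal and non-isotropic for the Euler form. So they are linearly independent, which is impossible.

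(b) Testing against injective modules gives $x\ge0$. Choose $M$ with $[M]=x$ and $|\End_H(M)|$ minimal. Then $\Ext^1_H(M',M'')=0$ whenever $M=M'\oplus M''$. An indecomposable preinjective summand $Z$ of $M$ would satisfy $\Ext^1_H(Z,M)=0$, and so $\langle M,\tau Z\rangle=-\langle Z,M\rangle<0$. Thus there is no such summand, and (a) applies.
\end{proof}

Let now $\LL$ be a left end whose section $\Delta$ consists of modules of bounded length, and put $\Delta_n=\tau^n\Delta$. Then $\LL$ is the disjoint union of the $\Delta_n$, $n\geq 0$, and the immediate predecessors of modules in $\Delta_n$ lie in $\Delta_n\cup\Delta_{n+1}$. Paths in $\Delta$ are sectional, so their lengths are bounded by Lemma \ref{sectional}.

Recall that a map in $\rad^\infty$ ending at an indecomposable module factors through the minimal right almost split map, with first factor again in $\rad^\infty$, and dually. Using this repeatedly, together with the convexity of $\Delta$, we see that a map in $\add\Delta$ lies in $\rad^\infty$ if and only if it factors through a module without summands in $\Delta$. Let $\mathcal I$ be the quotient of $\add\Delta$ by this ideal. By the last description, $\tau$ induces an equivalence of $\mathcal I$ with the corresponding quotient of $\add\Delta_1$.

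Let $E\to Z$ be minimal right almost split with $Z\in\Delta$, and let $E_0$ be the largest summand of $E$ in $\add\Delta$. All maps from $\Delta$ to $\Delta_1$ lie in $\rad^\infty$, so $\rad\mathcal I(-,Z)\cong\mathcal I(-,E_0)$. Hence the category $\mathcal H$ of finite length modules over the locally bounded category $\mathcal I$ is hereditary. The functor $Y\mapsto I(Y)=D\mathcal I(Y,-)$ identifies $\mathcal I$ with the category of injective objects of $\mathcal H$. If $\Delta$ is finite, then $\mathcal H=\mod H$ for a connected hereditary artin algebra $H$.

The classes $\Phi^n[I(Z)]$, $Z\in\Delta$, satisfy the mesh relations of $\LL$. Therefore a function $f$ on $\LL$ which is additive on almost split sequences is given by
\begin{equation}\label{additive}
f(\tau^nZ)=\tilde f(\Phi^n[I(Z)])\qquad (Z\in\Delta,\ n\geq0)
\end{equation}
for a unique linear form $\tilde f$ on $K_0(\mathcal H)$.

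\begin{proposition}\label{sign}
Let $\LL$ be a left end with finite section. Let $b$ be a real linear form on $K_0(A)$ such that $b(Y)\asymp|Y|^{-1}$ and $\sum_nb(\tau^nY)<\infty$ for $Y\in\LL$. Let $M$ be a module without direct summands in $\LL$.

{\rm(a)} If $\Hom_A(M,\LL)\ne0$, then $M$ has a factor module $J$ with $b(J)<0$.

{\rm(b)} If $\Hom_A(\LL,M)\ne0$, then $M$ has a submodule $J$ with $b(J)>0$.
\end{proposition}

\begin{proof}
Let $H$ be the hereditary algebra attached to the left end $\tau\LL$, with section $\Delta_1$. Since $\sum_n|\tau^nY|^{-1}$ converges, the lengths do not grow at most linearly, and so $H$ is wild. Lemma \ref{wild}(b), applied to a multiple of the rational class representing the length function, and \eqref{limits} give $|\tau^nY|\asymp\rho^n$. Hence $\tilde b\Phi^n=O(\rho^{-n})$, and $\tilde b$ is a positive multiple of $\beta$.

(a) Fix $n\ge1$. Let $f:M\to Y$ be a left $\add\Delta_n$-approximation, with image $J$ and cokernel $p:Y\to Y'$. By the assumption, $J\neq0$. For $W\in\Delta_{n-1}$, the map $\Hom_A(Y,\tau W)\to\Hom_A(J,\tau W)$ is surjective. By the Auslander-Reiten formula, every map $W\to Y'$ then lifts to $Y$.

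Let $\pi$ be an idempotent endomorphism of $Y'$ such that $\pi p$ factors through $\add\Delta_{n-1}$. Then $\pi p=pe$ with $e\in\rad\End_A(Y)$. Hence $(1-\pi)p=p(1-e)$ is surjective, and $\pi=0$. This applies when $\im\pi$ has no summand in $\Delta_n$, and also when $\pi p\in\rad^\infty$. We conclude that $Y'\in\add\Delta_n$ and that $I(p)$ is surjective, because its image is a direct summand of $I(Y')$. In particular, for $Z\in\Delta_n$ and $g:Y'\to Z$,
\begin{equation}\label{epi}
gp\in\rad^\infty\ \Longrightarrow\ g\in\rad^\infty .
\end{equation}

For $Z\in\LL$, let $U(Z)\subseteq\Hom_A(M,Z)$ be generated by the compositions $M\to W\to Z$ with $W\in\LL$ and second factor in $\rad^\infty$. Put $u(Z)=|\Hom_A(M,Z)/U(Z)|$. Maps from $M$ to $\Delta_m$, $m\le n$, factor through $f$. Maps in $\rad^\infty$ starting in $\Delta_m$, $m>n$, factor through $\add\Delta_n$ with second factor in $\rad^\infty$. Thus $U(Z)=\rad^\infty(Y,Z)f$, whichever $n$ we have fixed.

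We claim that $u$ is additive on the almost split sequence
\[ 0\to\tau Z\xrightarrow{\ i\ }E\xrightarrow{\ q\ }Z\to0,\qquad Z\in\Delta_n. \]
The functor $\Hom_A(M,-)$ is exact on it, and $U(E)\to U(Z)$ is onto. Let $g\in\rad^\infty(Y,E)$ satisfy $qgf=0$. Then $qg=g'p$, where $g'\in\rad^\infty$ by \eqref{epi}, so $g'=qg''$ with $g''\in\rad^\infty$. Hence $g-g''p=it$ for a map $t:Y\to\tau Z$, which necessarily lies in $\rad^\infty$. So $gf=itf\in iU(\tau Z)$, and the claim follows.

Now take $n=1$ and $x=[I(Y)]-[I(Y')]$. We have $x\ne0$, because $|Y|-|Y'|=|J|$. By \eqref{epi}, $u(Z)=\langle x,I(Z)\rangle$ for $Z\in\Delta_1$. By \eqref{additive}, the form $\langle x,-\rangle$ is therefore non-negative on all preinjective $H$-modules. Lemma \ref{wild}(b) gives $b(J)=\tilde b(x)<0$.

(b) We reverse the arrows in the above argument and interchange the roles of $\Delta_{n-1}$ and $\Delta_{n+1}$. We obtain an exact sequence $0\to Y'\to Y\to J\to0$, with $0\neq J\subseteq M$ and $Y,Y'\in\add\Delta_1$, such that $x=[I(Y)]-[I(Y')]$ satisfies $\langle Z,x\rangle\ge0$ for all preinjective $Z$. Lemma \ref{wild}(b), applied to $-\Phi^{-1}x$, gives $b(J)>0$.
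\end{proof}

\section{Proof of Theorem \ref{finite}}

By duality we may assume that $\Delta$ is the section of a left end. Suppose that $\Delta$ is infinite and $|Z|\le d$ for all $Z\in\Delta$. Let $\theta$ be the linear form on $K_0(\mathcal H)$ with $\theta(I(Z))=|Z|$. By \eqref{additive}, $\theta\Phi(I(Z))=|\tau Z|$. For $N\in\mathcal H$ we choose a map $h:Y\to Y'$ in $\add\Delta$ such that
\[ 0\to N\to I(Y)\xrightarrow{I(h)}I(Y')\to0 \]
is a minimal injective resolution. Thus $\theta(N)=|Y|-|Y'|$. We derive a contradiction in five steps.

Step (1) uses the idea of inner rank (see \cite{Sch}). Step (4) is related to the study of kernels of irreducible maps in \cite{K}, and to the fact, used in \cite{GZ} for self-injective algebras, that the syzygy of an irreducible epimorphism with non-simple kernel is an epimorphism.

\medskip
\noindent(1) \emph{Every factorization $Y\xrightarrow{h_1}L\xrightarrow{h_2}Y'$ of $h$ determines a subobject $N'\subseteq N$ with $|L|\ge|Y|-\theta(N')$. If $N'=0$, then $h_1$ is a split monomorphism. If $N'=N$, then $h_2$ is a split epimorphism.}

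Write $L=L_0\oplus L_1$, where $L_0\in\add\Delta$ and $L_1$ has no summand in $\Delta$. Then $I(h)$ factors through $I(L_0)$. Let $N'$ be the kernel of $I(Y)\to I(L_0)$. As $\mathcal H$ is hereditary, $I(Y)/N'$ is injective, hence a summand of $I(L_0)$. This gives the inequality, and shows that the splittings hold modulo $\rad^\infty$, which suffices. The same statement holds for $\tau h:\tau Y\to\tau Y'$, with $\theta\Phi$ in place of $\theta$.

\medskip
\noindent(2) \emph{The form $\theta$ is a length function on a tilt of $\mathcal H$.}

Let $\mathcal T$ consist of the objects all of whose non-zero quotients have $\theta>0$, and $\mathcal F$ of the objects all of whose subobjects have $\theta\le0$. This is a torsion pair, and $\mathcal T$ contains the injective objects. If $N\in\mathcal F$, then (1), applied to the image of $h$, shows that $h$ is injective. If moreover $\theta(N)=0$, then $h$ is an isomorphism and $N=0$.

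Let $\mathcal A\subseteq D^b(\mathcal H)$ be the tilted heart, with torsion pair $(\mathcal F[1],\mathcal T)$ \cite{HRS}. We have shown that $\theta$ takes positive integer values on the non-zero objects of $\mathcal A$. So $\mathcal A$ is a length category. Note that $\mathcal T$ is closed under subobjects in $\mathcal A$.

\medskip
\noindent(3) \emph{There are infinitely many simple objects $N$ of $\mathcal A$, with pairwise disjoint supports in $\Delta$, such that $N\in\mathcal T$ and $\tau N\in\mathcal F$.}

Here $\tau N$ is formed in $\mathcal H$, and is zero if $N$ is projective. Take $Z\in\Delta$ and a simple subobject $N_1$ of $I(Z)$ in $\mathcal A$. If $\tau N_k\notin\mathcal F$, let $N_{k+1}$ be a simple subobject in $\mathcal A$ of the torsion part of $\tau N_k$. Then $N_{k+1}\in\mathcal T$ and $\Ext^1(N_k,N_{k+1})\ne0$.

We construct objects $E_k\in\mathcal T$, of length $k$ and with socle $N_k$ in $\mathcal A$, starting from $E_1=N_1$. Since $\mathcal H$ is hereditary, there is an extension $0\to N_{k+1}\to E_{k+1}\to E_k\to0$ whose restriction to $N_k$ does not split, and its middle term is as required. A non-zero map $N_k\to I(W)$, $W\in\Delta$, extends to $E_k$, and the extension is a monomorphism in $\mathcal A$. Hence $k\le|W|\le d$. So the process stops after at most $d$ steps, at an object of the desired kind.

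A vertex $W$ lies in the support of only finitely many simple objects from $\mathcal T$, since each of them embeds into $I(W)$ in $\mathcal A$. Moreover, the supports of $N_k$ and $N_{k+1}$ meet or are adjacent. Thus each final object arises from only finitely many $Z$, and its support meets the supports of only finitely many other final objects. The claim follows.

\medskip
\noindent(4) \emph{For $N$ as in {\rm(3)}, the map $h$ is surjective and its kernel $K$ is a simple module.}

Put $k=\theta(N)>0$. Let $N'$ be a subobject of $N$ in $\mathcal H$. If $N'\neq N$, then $N'\in\mathcal F$, since a non-zero map from an object of $\mathcal T$ to $N$ is an epimorphism in $\mathcal A$, hence also in $\mathcal H$.

Next let $N'\ne0$, and let $\nu$ be the Serre functor of $D^b(\mathcal H)$. Since $\tau N'\subseteq\tau N\in\mathcal F$, the object $\nu N'$ lies in $\mathcal A$. As $\Hom(N,\nu N')\cong D\Hom(N',N)\ne0$, it contains the simple object $N$. So $\theta\Phi(N')=-\theta(\nu N')\le-k$.

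Now (1) shows that $h$ is surjective, so that $|K|=k$, and it gives the following two properties.
\begin{itemize}
\item[(i)] If $h$ factors through $L$ and $|L|<|Y|$, then $L\to Y'$ is a split epimorphism.
\item[(ii)] If $\tau h$ factors through $L$ and $|L|<|\tau Y|+k$, then $\tau Y\to L$ is a split monomorphism.
\end{itemize}
By (ii), $\tau h$ is injective, so $Y'\ne0$. By minimality of the resolution, the class $\xi\in\Ext^1_A(Y',K)$ of $0\to K\to Y\to Y'\to0$ is non-zero. By the Auslander-Reiten formula, we regard $\xi$ as a linear form on $\Hom_A(K,\tau Y')$ vanishing on the maps which factor through injective modules.

Suppose that $K$ has a proper non-zero submodule $J$. The form $\xi$ vanishes on maps factoring through $\tau h$, because $h^*\xi=0$. It also vanishes on maps which kill $J$, because $Y/J\to Y'$ splits by (i). Let $g:K\to\tau Y'$ satisfy $g(J)\subseteq\im\tau h$. By (ii), $\im\tau h$ is a direct summand of $\im\tau h+\im g$. So $g$ is a sum of maps of the two kinds just considered, and $\xi(g)=0$.

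A map $J\to\tau Y'$ which factors through an injective module extends to a map on $K$ with the same property. It follows that $\xi$ is induced by a linear form $\xi'$ on $\Hom_A(J,\tau Y')$ which vanishes on the maps factoring through an injective module or through $\tau h$. In other words, $\xi$ is the image of a class $\xi'\in\Ext^1_A(Y',J)$ with $h^*\xi'=0$. Then $h$ factors through the middle term of $\xi'$, whose length is smaller than $|Y|$. By (i) we get $\xi'=0$, and so $\xi=0$, a contradiction.

\medskip
\noindent(5) \emph{The conclusions of {\rm(3)} and {\rm(4)} are incompatible.}

There are only finitely many simple $A$-modules. So for some simple module $S$ we have infinitely many exact sequences
\[ 0\to S\xrightarrow{f_t}Y_t\xrightarrow{h_t}Y'_t\to0, \]
attached to objects $N_t$ with pairwise disjoint supports. For $s\ne t$, let $L$ be the pushout of $f_s$ and $f_t$. Then $h_s\oplus h_t$ factors through $L$, and $|L|<|Y_s\oplus Y_t|$. The subobject $N'\subseteq N_s\oplus N_t$ given by (1) therefore has $\theta(N')>0$. It is a direct sum of subobjects of $N_s$ and $N_t$, so it contains one of these, say $N_s$. By (1), applied to $h_s$, the sequence $0\to Y_t\to L\to Y'_s\to0$ splits. This means that $f_t$ factors through $f_s$.

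Consequently any $m$ of the maps $f_t$ can be ordered so that each factors through the preceding one. The modules $Y_t$ have no common summands, so we obtain a non-zero composition of $m-1$ radical maps between indecomposable modules of length at most $d$. For large $m$ this contradicts the Harada-Sai lemma. \qed

\section{Proof of Theorem \ref{main}}

We assume that $\C\neq\D$ and reach a contradiction in nine steps. By duality we may assume that $\C$ has no projective module. Factoring out the ideal generated by a suitable idempotent, we may also assume that $\C$ is sincere. Neither component contains a simple module, since such a module would belong to both.

By \cite{L2}, \cite{S1}, \cite{S2} and \cite{R1}, we have $B=A/\ann_A(\C)=\End_H(T)$, where $H$ is a connected hereditary algebra and $T$ is a tilting module without preinjective summands, and $\C$ is the connecting component of $\Gamma_B$. Let $(\mathcal T(T),\mathcal F(T))$ be the associated torsion pair in $\mod H$, and $(\mathcal X(T),\mathcal Y(T))$ the splitting torsion pair in $\mod B$. Then $\C=\C^l\cup\C^r$, where $\C^l$ is the image of the preinjective component of $H$ under $\Hom_H(T,-)$, and $\C^r\subseteq\mathcal X(T)$. Put $V=\Hom_H(T,DH)$.

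\medskip
\noindent(1) \emph{$H$ is wild.}

Otherwise $H$ is of Euclidean type and $T$ has a preprojective summand. Then $\mathcal F(T)$ has only finitely many indecomposable modules, so $\C^r$ is finite. Hence $\C$ has a vertex without successors, and this is a simple injective module.

\medskip
\noindent(2) \emph{Every $A$-module $M$ admits an exact sequence $0\to Q\to M\to P\to0$ with $Q\in\Fac V$ and $P\in\Sub\tau V\subseteq\mathcal Y(T)$. In particular, $P$ and $Q$ are $B$-modules.}

This is a property of $\tau$-tilting modules \cite{AIR}, and we recall the argument. Since $\Hom_A(V,\tau V)=0$, we have $\Ext^1_A(V,\Fac V)=0=\Ext^1_A(\Sub\tau V,\tau V)$ by \cite{AS}. Let $Q$ be the trace of $V$ in $M$, let $P=M/Q$, and let $P'$ be the intersection of the kernels of all maps $P\to\tau V$. Then $\Hom_A(V,P')=0=\Hom_A(P',\tau V)$. For the indecomposable summands $Z$ of $V$, the expressions $|\Hom_A(Z,-)|-|\Hom_A(-,\tau Z)|$ are linear forms on $K_0(A)$ \cite[(1.4)]{AR}. Their values on these summands form a non-singular triangular matrix, whose size is the rank of $K_0(A)$. Hence $[P']=0$, and so $P'=0$.

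\medskip
We call a module $Y\in\D$ \emph{of left type} if $[Y]$ is the class of a module in $\C^l$, and \emph{of right type} otherwise. Note that $\D$ contains modules of left type of arbitrarily large length.

\medskip
\noindent(3) \emph{There are linear forms $a$ and $b$ on $K_0(A)$, non-negative on $\D$, such that:}
\begin{itemize}
\item \emph{on modules of left type, $b(Y)\asymp|Y|^{-1}$, and $a(Y)\asymp|Y|$ if $|Y|$ is large;}
\item \emph{on modules of right type, $b(Y)\asymp|Y|$, and $a$ is bounded.}
\end{itemize}

We identify $K_0(A)=K_0(B)$ with $K_0(H)$, so that $[\Hom_H(T,M)]=[M]$ for $M\in\mathcal T(T)$ and $[\Ext^1_H(T,M)]=-[M]$ for $M\in\mathcal F(T)$. Put $b=\beta$. By Lemma \ref{wild}, on indecomposable $B$-modules
\begin{equation}\label{signs}
b>0\ \text{ on }\ \C^l\cup\mathcal X(T),\qquad b<0\ \text{ on }\ \mathcal Y(T)\setminus\C^l .
\end{equation}
By \eqref{limits}, for the indecomposable summands $Z$ of $V$,
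\begin{equation}\label{sparse}
|\tau^nZ|\asymp\rho^n,\qquad b(\tau^nZ)=\rho^{-n}b(Z).
\end{equation}
The indecomposable modules in $\Fac V$ are those of $\mathcal X(T)$ and the summands of $V$. Each module in $\Fac V$ is filtered by factor modules of $V$, and these have only finitely many classes. Hence $b(Q)\asymp|Q|$ for $0\ne Q\in\Fac V$, and in particular on $\C^r$.

If $T$ is regular, we take $a=\alpha$. In this case the classes of the modules in $\C^r$ are $\Phi^{-n}[I]$, with $I$ injective and $n\geq1$, so $a$ is positive and bounded on $\C^r$. If $T$ has an indecomposable preprojective summand $T_0$, we take $a=\langle T_0,-\rangle$. This form counts a composition factor, and it has the required growth on $\C^l$ by \eqref{limits}. It vanishes on almost all of $\C^r$, because $\Ext^1_H(T_0,M)\ne0$ for only finitely many indecomposable $M$.

\medskip
The ratios $|\tau^{\pm1}Y|/|Y|$ are bounded. So the lengths of neighbours in $\Gamma_A$ differ by a bounded factor, and middle terms of almost split sequences have a bounded number of summands. We call a module \emph{large} if its length exceeds a constant, which will be increased finitely many times in (4) and (5). Large modules are neither projective nor injective. Steps (4)--(7) use only the valued translation quiver $\D$, Lemma \ref{sectional}, Theorem \ref{finite}, (3) and \eqref{sparse}. They therefore remain valid with all arrows reversed.

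\medskip
\noindent(4) \emph{Large neighbours in $\D$ have the same type.}

If the two end terms of an almost split sequence of large modules have the same type, then so do all summands of the middle term. This follows from (3), using $b$ for left type and $a$ for right type.

By symmetry, it suffices to exclude an arrow $U_1\to W_0$ between large modules, with $U_1$ of left type and $W_0$ of right type. Given such an arrow $U_k\to W_{k-1}$, the module $W_k=\tau^{-1}U_k$ is of right type. Since $a(U_k)$ is large, the middle term between $U_k$ and $W_k$ has a summand $U_{k+1}$ of left type. This gives a new arrow $U_{k+1}\to W_k$. For $f=a$ and $f=b$, additivity yields
\[ f(U_{k+1})-f(W_k)\le f(U_k)-f(W_{k-1}). \]
Hence $b(W_k)\ge b(W_0)-b(U_1)$. So all these modules remain large if $W_0$ is sufficiently large, and the construction never stops. Also $a(U_{k+1})\le a(U_1)+a(W_k)$ is bounded. Thus $U_1\to U_2\to\cdots$ is an infinite sectional path of modules of bounded length, contrary to Lemma \ref{sectional}.

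\medskip
Let $Y$ be a large module of left type and let $r\geq1$. As in \cite{Ri}, let $G$ be the tree whose vertices are the sectional paths $p$ of length $l(p)\le r$ starting at $Y$. Let $Y_p$ be the end of $p$. For $t\equiv l(p)\pmod 2$ we put $Y(p,t)=\tau^{(l(p)-t)/2}Y_p$.

As long as these modules are large, the middle term between $Y(p,t-1)$ and $Y(p,t+1)$ has a direct summand $\bigoplus_qY(q,t)^{m_{pq}}$, and equals it if $l(p)<r$. Here $q$ runs through the neighbours of $p$ in $G$, and $m_{pq}$ does not depend on $t$. For fixed $r$, only finitely many matrices $(m_{pq})$ occur. For each of them we fix a positive left eigenvector $(w_p)$, and denote its eigenvalue by $\kappa$.

Let $f$ be the length or the form $b$, and put $F_f(t)=\sum_{l(p)\equiv t}w_pf(Y(p,t))$. Then $F_f(t)\asymp f(Y(p,t))$, with constants depending only on $r$, and
\begin{equation}\label{convex}
F_f(t-1)+F_f(t+1)\ge\kappa F_f(t).
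\end{equation}

\noindent(5) \emph{There is an $r$ such that $\kappa>2$ for all large modules $Y$ of left type.}

If $\kappa\le2$, then $G$ is a Dynkin or Euclidean valued tree \cite{HPR}.

Suppose first that some $p$ has $l(p)=r$. For large $r$, the tree $G$ then contains $r-3$ consecutive vertices, each with exactly two neighbours and with trivial valuations. So $\D$ contains a grid of modules $Z(i,j)$ of left type, $0\le i,j\le s$, with sectional rows and columns, such that $[Z(i,j)]-[Z(i',j)]$ does not depend on $j$. Here $s\to\infty$ with $r$.

By Lemma \ref{sectional} and \eqref{sparse}, in every row and every column the ratio of the greatest to the least length is at least $\lambda$, where $\lambda\to\infty$ with $s$. Choose $i,i'$ with $|Z(i,0)|\ge\lambda|Z(i',0)|$. For $\lambda\geq2$ we get $|Z(i,j)|\ge|Z(i,0)|/2$ for all $j$. By (3),
\[ b(Z(i',j))-b(Z(i',0))=b(Z(i,j))-b(Z(i,0))=O(\lambda^{-1})\,b(Z(i',0)). \]
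So the lengths of the modules $Z(i',j)$, $0\le j\le s$, differ by a factor bounded independently of $\lambda$. This is a contradiction if $r$ is large, and we fix such an $r$.

Suppose now that $l(p)<r$ for all $p$. Then equality holds in \eqref{convex}. By \eqref{sparse}, the pair $(\kappa,F_b(1)/F_b(0))$ belongs to a finite set. A solution of this recursion with $0<\kappa\le2$ is either constant or takes a non-positive value. In the latter case it does so for some $t$ in a range depending only on our finite set, and for large $Y$ the recursion is valid in that range. Hence $\kappa=2$ and $F_b(0)=F_b(1)$. By induction on $|t|$, all the modules $Y(p,t)$ then have length comparable with $|Y|$. They are closed under taking neighbours, so they exhaust $\D$. This is absurd, since the lengths in $\D$ are unbounded.

\medskip
We say that $Y\in\D$ is \emph{left-going} if all $\tau^nY$, $n\geq0$, are large and of left type, and $\sum_nb(\tau^nY)<\infty$. \emph{Right-going} modules are defined dually.

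\medskip
\noindent(6) \emph{Every sufficiently large module of left type is left-going or right-going. There is a constant $c$ such that every left-going module $Y$ satisfies}
\begin{equation}\label{decay}
\sum_{n\ge0}b(\tau^nY)\le c\,b(Y).
\end{equation}

Let $F=F_f$, where $f$ is the length. By \eqref{convex} and (5), we have $F(-1)\ge F(0)$ or $F(1)\ge F(0)$. In the first case, induction gives $F(t-1)\ge(\kappa-1)F(t)$ for all $t\le-1$. So the modules $\tau^nY$ stay large, they stay of left type by (4), and their lengths grow exponentially. Thus $Y$ is left-going. The second case is dual.

If $Y$ is left-going, then $F_b(t)\to0$ as $t\to-\infty$. By \eqref{convex} this forces $F_b(t-1)<F_b(t)$, and then $F_b(t+1)\ge(\kappa-1)F_b(t)$, for all $t\le0$. Since $\kappa$ takes only finitely many values, \eqref{decay} follows.

\medskip
\noindent(7) \emph{$\D$ contains a left end with finite section which consists of left-going modules, or a right end with finite section which consists of right-going modules.}

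By symmetry, assume that a left-going module exists. By (3), (4) and \eqref{decay}, there is $\varepsilon>0$ such that, if $Y$ is left-going and $b(Y)\le\varepsilon$, then $\tau^{-1}Y$ and all neighbours of $Y$ are left-going.

Let $Y_0\to\cdots\to Y_k$ be a sectional path of left-going modules. Additivity gives $b(Y_{j-1})-b(\tau Y_j)\le b(Y_j)-b(\tau Y_{j+1})$, and hence $b(Y_0)\le b(Y_k)+b(\tau Y_1)$. By induction on $k$, $b(Y_0)\le\sum_{n\le k}b(\tau^nY_k)$.

An arbitrary path of left-going modules from $W$ to $Y$ can be turned into a sectional path from $W$ to some $\tau^jY$. Indeed, whenever $Y_i=\tau Y_{i+2}$, we delete two arrows and apply $\tau$ to the rest of the path. Therefore
\begin{equation}\label{path}
b(W)\le\sum_{n\ge j}b(\tau^nY)\le c\,b(Y).
\end{equation}

Let $\LL'$ consist of the modules all of whose predecessors, including the module itself, are left-going and have $b\le\varepsilon$. Induction on the length of a path, using \eqref{path}, shows that every left-going $Y$ with $c\,b(Y)\le\varepsilon$ lies in $\LL'$. In particular, $\LL'$ is not empty.

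The quiver $\LL'$ is acyclic. Indeed, the powers of a cycle through $W$ give sectional paths from $W$ to modules $\tau^jW$. Here $j$ is unbounded by Lemma \ref{sectional}, and then \eqref{path} gives $b(W)=0$, which is false.

Every $\tau$-orbit of $\LL'$ has a last module. For if $\tau^{-n}Y\in\LL'$ for all $n\geq0$, then $\sum_nb(\tau^{-n}Y)\le c\varepsilon$ by \eqref{decay}, while $b(Y)\le c\,b(\tau^{-n}Y)$ for all $n$. If $Z$ is such a last module, then $\tau^{-1}Z$ is left-going and not in $\LL'$. So $c\,b(\tau^{-1}Z)>\varepsilon$, and $|Z|$ is bounded by (3).

Thus any connected component of $\LL'$ is a left end whose section has bounded lengths. This section is finite by Theorem \ref{finite}.

\medskip
\noindent(8) \emph{$\D$ contains no left end as in {\rm(7)}.}

Let $Y$ lie in such an end. If $\Hom_A(V,Y)=0$, then $Y\in\mathcal Y(T)$ by (2). Since $b(Y)>0$, \eqref{signs} would give $Y\in\C$. So $\Hom_A(V,Y)\ne0$. By Proposition \ref{sign}(a), $V$ has a factor module $J$ with $b(J)<0$. But $b\geq0$ on $\Fac V$.

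\medskip
\noindent(9) \emph{$\D$ contains no right end as in {\rm(7)}.}

Let $\mathscr R$ be such an end. We call a simple module \emph{positive} or \emph{negative} according to the sign of $b$. As $\C$ has no simple modules, \eqref{signs} shows that the positive simple modules lie in $\mathcal X(T)$, and the negative ones in $\mathcal Y(T)\setminus\C^l$. Hence modules in $\C^l$ have negative socle and positive top. By \eqref{limits}, for $X\in\C^l$ of sufficiently large length, every negative simple module occurs in the socle of $X$ and every positive one in its top. On the other hand, the dual of Proposition \ref{sign}, applied to simple modules, shows that modules in $\mathscr R$ have positive socle and negative top.

Let $B_-$ and $B_+$ be the quotient algebras of $B$ whose modules are those with only negative, respectively only positive, composition factors. We have $\Ext^1_B(\mathcal Y(T),\mathcal X(T))=0$. So every $B$-module $M$ has a submodule $M_-\in\mod B_-$ with $M_+=M/M_-\in\mod B_+$. In particular, projective $B_-$-modules are projective over $B$, and injective $B_+$-modules are injective over $B$. Modules in $\mathcal Y(T)$ have projective dimension at most one, and modules in $\mathcal X(T)$ have injective dimension at most one. Hence $B_-$ and $B_+$ are hereditary.

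Choose $Y\in\mathscr R$ and $X\in\C^l$ with $[X]=[Y]$, of such large length that the above applies and $\tau Y\in\mathscr R$, $\tau^{-1}X\in\C^l$. Let $0\to Q\to Y\to P\to0$ be the sequence from (2). The conditions on the socle and top of $Y$ give $Q_-=0$ and $P_+=0$. Therefore
\[ [P]=[X_-],\qquad [Q]=[X_+]. \]
For a negative simple module $S$, we have $\Hom_A(S,\tau Y)=0=\Hom_A(\tau^{-1}X,S)$, and so $\Ext^1_A(Y,S)=0=\Ext^1_A(S,X)$. It follows that $P$ is a projective $B_-$-module and $X_-$ is an injective cogenerator of $\mod B_-$.

Suppose that $B_-$ is not semisimple. Then there is a proper inclusion $P_1\subset P_2$ of indecomposable projective $B_-$-modules. The restriction map $\Hom(P_2,P)\to\Hom(P_1,P)$ is injective, because $B_-$ is hereditary. The restriction map $\Hom(P_2,X_-)\to\Hom(P_1,X_-)$ is surjective and not injective. This contradicts $[P]=[X_-]$, so $B_-$ is semisimple. The dual argument, applied to $Q$ and $X_+$, shows that $B_+$ is semisimple.

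Hence $\rad B$ is a direct sum of negative simple modules, which are projective, and so $B$ is hereditary. An acyclic component of $\Gamma_B$ with finitely many $\tau$-orbits and without projective modules is then the preinjective component. Thus $\C$ contains a simple injective module, a contradiction.

\medskip
Steps (7), (8) and (9) contradict each other, and Theorem \ref{main} is proved. \qed

\section{Examples}\label{examples}

Let $K$ be an algebraically closed field. Let $B=\End_H(T)$, where $T$ is a regular tilting module over a wild hereditary $K$-algebra $H$, and assume that the connecting component of $B$ has no simple modules. Let $\Lambda$ be the trivial extension of $B$ by $DB$. By \cite[Section 5]{EKS}, $\Gamma_\Lambda$ has two acyclic regular sincere generalized standard components $\C$ and $\D$. Each indecomposable projective $\Lambda$-module is injective, so it both receives a non-zero map from $\C$ and admits a non-zero map to $\C$. Hence $\C$ lies on a short cycle in $\Sigma_\Lambda$, and \cite[Theorem 1]{JMS} does not apply. It was asked at the end of \cite{JMS} whether $\C$ and $\D$ can have the same composition factors. By Theorem \ref{main}, they never do.

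The next example shows that the exceptions in Corollary \ref{cor} are not limited to stable tubes. Let $A$ be the $K$-algebra given by the quiver with arrows
\[ \alpha,\beta:1\to2,\qquad \gamma:3\to1,\qquad \delta:2\to3, \]
and the relations $\gamma\beta=\alpha\delta=\delta\gamma=0$. The vertex $3$ is a node. Splitting it gives the algebra obtained from the Kronecker algebra by a one-point extension and a one-point coextension, using two non-isomorphic simple regular modules. Hence the projective module at $3$ lies in a ray tube $\C$, and the injective module at $3$ lies in a coray tube $\D$.

Both tubes are generalized standard, since the simple module at $3$ occurs neither in the socle of a module in $\C$ nor in the top of a module in $\D$. In each of them the dimension vectors are exactly $(n,n,0)$ and $(n,n,1)$, $n\ge1$. So $\C$ and $\D$ are different components with the same composition factors.

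We have not decided whether Theorem \ref{main} extends to acyclic generalized standard components containing both a projective and an injective module. Theorem \ref{finite} and Proposition \ref{sign} are available there as well. However, such a component may have several ends, some of Euclidean type, and then the estimates of step (3) of Section 4 are no longer available.

\end{document}
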